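\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\jw}{\langle w\rangle}
\DeclareMathOperator{\dist}{dist}

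\begin{document}

\title{Minimax rates in the statistical Skorohod embedding problem for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A known L\'evy process $L$ is stopped at an independent random time $T$, and the density of $T$ is to be estimated from $n$ copies of $L_T$. We study the pointwise minimax risk over the classes of Belomestny and Schoenmakers, in which the Mellin transform of the density decays like $e^{-\beta|v|}$. We give a formula for the rate in terms of the harmonic measure of the range of the characteristic exponent. Up to logarithms, this rate is attained for every L\'evy process. It is optimal up to $n^{o(1)}$ for every non-monotone process satisfying the Hartman--Wintner condition, and up to logarithms under polynomial regularity conditions. The Brownian exponent $\beta/(\pi+2\beta)$ is attainable unless $L$ is compound Poisson, in which case no polynomial rate is. Skewness or drift can make the rate strictly faster. For Brownian motion we find the exact order of the risk, logarithms included.
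\end{abstract}

\noindent\emph{Keywords:} Skorohod embedding, L\'evy process, Mellin transform, harmonic measure, minimax rate, variance-mean mixture.

\section{Introduction}

The Skorohod embedding problem asks for a stopping time at which a Brownian motion has a prescribed law. Belomestny and Schoenmakers \cite{BS} (see also \cite{BS15,BS16}) introduced a statistical counterpart, in which the time is independent of the process and has to be recovered from data.

\begin{prob}[Statistical Skorohod embedding]
Let $L$ be a real L\'evy process with known law, not identically zero. Let $T>0$ be independent of $L$, with unknown density $f$. Estimate $f$ from independent copies $X_1,\dots,X_n$ of $L_T$.
\end{prob}

The main results of \cite{BS} concern the classes $\cC(\beta,\gamma,M)$ of Definition~\ref{def:class}. For Brownian motion, Theorems~2.2 and~2.8 there give the rate $n^{-\beta/(\pi+2\beta)}$, with a logarithmic gap between the upper and lower bounds. For a L\'evy process with characteristic exponent $\psi$, Theorem~3.4 there gives, up to logarithms, the upper bound
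\begin{equation}\label{eq:old}
n^{-\frac{\beta}{\pi+2\beta}\cdot\frac{\epsilon}{2(1-\gamma)+\epsilon}} .
\end{equation}
It requires $1/2<\gamma<1$, a finite mean, $\Re\psi\to\infty$, $|\Im\psi|\le C\Re\psi$, and an integrability condition on the characteristic function of $L_T$ which determines $\epsilon$. Its authors conclude that the optimal rates are essentially the Brownian ones, but their lower bound is proved for Brownian motion only.

In this paper we determine how the rate depends on $L$. We define a quantity $\rho_n$ by potential theory and show that, up to logarithms, it bounds the risk for every L\'evy process. We then prove matching lower bounds for a large class of processes. At a fixed point, this removes the second factor in the exponent of \eqref{eq:old}, and replaces all the hypotheses listed above by the necessary one that $L$ is not compound Poisson. It also shows that the Brownian rate is often not the optimal one. For Brownian motion we close the logarithmic gap.

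Several special cases have been treated since \cite{BS}. For normal variance-mean mixtures, Belomestny, Mai and Schoenmakers \cite{BMS} used a Post--Widder formula, and Belomestny and Panov \cite{BP} obtained the rate $n^{-\gamma^\circ\beta/(\pi+2\beta)}$ with $\gamma^\circ<1/2$. Schulmann \cite{Sch} extended the Mellin method to self-similar processes. Multiplicative deconvolution is studied in \cite{BG,BCJ}, and Poisson mixtures in \cite{CG}. The reduction of a pointwise risk to a modulus of continuity goes back to Donoho and Liu \cite{DL}. Polyanskiy, Suresh and Wu \cite{PSW} and Polyanskiy and Wu \cite{PW} evaluated such moduli by complex analysis in discrete mixture models, and our general strategy is in their spirit.

\section{Statistical Skorohod embedding problem}

We write $\cM[g](z)=\int_0^\infty t^{z-1}g(t)\,dt$ and $\cL[g](w)=\int_0^\infty e^{-wt}g(t)\,dt$. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. The symbols $\lesssim$ and $\asymp$ hide such constants.

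\begin{defi}\label{def:class}
Let $\beta,\gamma,M>0$. If $\int_0^\infty t^{\gamma-1}|g(t)|\,dt<\infty$, put
\[
\|g\|_{\beta,\gamma}=\int_\R|\cM[g](\gamma+\i v)|\,e^{\beta|v|}\,dv .
\]
The class $\cC(\beta,\gamma,M)$ consists of the probability densities $f$ on $(0,\infty)$ with $\|f\|_{\beta,\gamma}\le M$. The minimax risk at $x>0$ is
\[
\cR_n(x)=\inf_{\hat f}\ \sup_{f\in\cC(\beta,\gamma,M)}\bigl(\E|\hat f(x)-f(x)|^2\bigr)^{1/2}.
\]
\end{defi}

By Mellin inversion, a function of finite norm has a version which is analytic for $|\arg t|<\beta$ and satisfies there
\begin{equation}\label{eq:sector}
|g(t)|\le\|g\|_{\beta,\gamma}\,|t|^{-\gamma}.
\end{equation}
We always use this version. Sectors are understood on the Riemann surface of the logarithm.

In this section $L=B$ is a standard Brownian motion. We use the Mellin estimator of \cite{BS}, but with an entire cut-off function, so that the line of integration can be moved freely:
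\begin{gather}
k_V(v)=\frac1{\sqrt{2\pi}}\int_{-V}^Ve^{-(v-u)^2/2}\,du,\qquad
Q_V(y)=\frac1{2\sqrt\pi}\int_\R\frac{y^{\gamma-1+\i v}\,k_V(v)}{\Gamma(\gamma-1/2+\i v)}\,dv,\nonumber\\
\hat f_V(x)=\frac1{nx}\sum_{j=1}^nQ_V\Bigl(\frac{X_j^2}{2x}\Bigr).\label{eq:estBM}
\end{gather}

\begin{thm}\label{thm:BM}
Let $L=B$ and $\beta,\gamma,M>0$.
\begin{itemize}
\item[(i)] For every $x>0$,
\[
\cR_n(x)\asymp\bigl(n\log^kn\bigr)^{-\frac\beta{\pi+2\beta}},\qquad k=\max(\gamma-1,0).
\]
\item[(ii)] Let $\gamma>3/4$, and let $\cC'$ be the set of $f\in\cC(\beta,\gamma,M)$ with $\E T^{2\gamma-2}\le M'$, where $M'$ is large enough. Then
\[
\inf_{\hat f}\sup_{f\in\cC'}\sup_{x>0}x^\gamma\bigl(\E|\hat f(x)-f(x)|^2\bigr)^{1/2}\asymp\bigl(n\log^kn\bigr)^{-\frac\beta{\pi+2\beta}},\qquad k=2(\gamma-1).
\]
\end{itemize}
In both cases \eqref{eq:estBM} attains the rate when $e^{(\pi+2\beta)V}=n\log^kn$.
\end{thm}

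Part (ii) is the setting of \cite[Theorem~2.2]{BS}. It shows that the upper bound there is exact for $\gamma\le1$, and improves it for $\gamma>1$. By part (i), at a fixed point neither the restriction $\gamma>3/4$ nor the logarithmic loss for $\gamma<1$ is needed.

\begin{rem}\label{rem:weight}
For $\gamma\ne1$, no estimator is uniformly consistent over the whole class in the loss of (ii). Indeed, take $f_0$ from Lemma~\ref{lem:base} and put $f_1=(1-m)f_0+mx^{-1}f_0(\cdot/x)$, where $x$ is chosen so that $m=x^{1-\gamma}/2\to0$. Then $f_1\in\cC(\beta,\gamma,M)$ and $\|f_1-f_0\|_1\to0$, while $x^\gamma(f_1-f_0)(x)\to f_0(1)/2$.
\end{rem}

\section{Generalised statistical Skorohod embedding problem}

Let now $L$ be an arbitrary L\'evy process, not identically zero, with L\'evy measure $\nu$ and $\E e^{\i zL_t}=e^{-t\psi(z)}$. We call $L$ \emph{monotone} if $L$ or $-L$ is a subordinator. The set
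\[
I=\{s\in\R:\E e^{-sL_1}\le1\}
\]
is a closed interval containing $0$, and it is bounded unless $L$ is monotone. Put $Z=\R$ if $L$ is monotone, and $Z=\{z\in\mathbb C:2\Im z\in I\}$ otherwise. For $z\in Z$ we have
\begin{equation}\label{eq:ident}
\E e^{\i zX_1}=\cL[f](\psi(z)),\qquad \E|e^{\i zX_1}|^2\le1 .
\end{equation}
For real $z$, this identity is the starting point of \cite{BS}. It shows that $\cL[f]$ can be estimated with error $n^{-1/2}$ on
\[
K=\text{the closure of }\psi(Z).
\]
This set lies in $\{\Re w\ge0\}$, contains $0$, and is symmetric about the real axis.

\begin{defi}
Let $\Theta=\pi/2+\beta$ and $S=\{w:|\arg w|<\Theta\}$. Let $\omega(w)$ be the harmonic measure of $K$ in $S$, that is, the probability that a planar Brownian motion started at $\log w$ hits $\log(K\setminus\{0\})$ before it leaves the strip $\log S$.

Let $\ell$ be the ray $\arg w=\phi$, where $\phi=\pi/2+\min(\beta,1)/2$. A curve in $S$ is \emph{admissible} if it issues from $0$ and eventually runs to infinity along $\ell$. Put
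\begin{equation}\label{eq:rho}
\rho_n(x)=\inf_{\Gamma\text{ admissible}}\ \sup_{w\in\Gamma}\ e^{x\Re w}\,n^{-\omega(w)/2}.
\end{equation}
\end{defi}

Clearly $n^{-1/2}\le\rho_n(x)\le1$. The motivation for \eqref{eq:rho} is that $\cL[f]$ continues analytically to $S$, that an error $n^{-1/2}$ on $K$ grows to $n^{-\omega(w)/2}$ at $w$, and that the contour in the Laplace inversion formula can be chosen freely.

We use a minimum distance estimator, defined in three steps.
\begin{enumerate}
\item Let $\cW$ be a maximal subset of $\psi(Z)\cap\{|\log|xw||<\log^2n\}$ whose logarithms are $1/n$-separated. For large $n$ it has at most $n^3$ points.
\item For $w\in\cW$ choose $z\in Z$ with $\psi(z)=w$. Split the sample into $\lceil40\log n\rceil$ equal blocks, discarding the remainder, and average $e^{\i zX_j}$ over each block. Form $\hat F(w)$ from the medians of the real and imaginary parts of these averages.
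\item For $1\le j\le n^2$ fix an $L^1$-dense sequence in $\cC(j/n,\gamma,M)$. Accept a density $h$ if $|\cL[h]-\hat F|\le n^{-1/2}\log n$ on $\cW$. Take the largest $j$ whose sequence has an accepted term, and let $\hat f$ be the first such term. If there is none, put $\hat f=0$.
\end{enumerate}
The second step is the usual median-of-means device. The estimator does not use $\beta$.

\begin{thm}\label{thm:upper}
There are $C$ and $n_0$, depending only on $\beta$ and $\gamma$, such that for every L\'evy process $L\not\equiv0$, all $x,M>0$ and all $n\ge n_0$,
\[
\sup_{f\in\cC(\beta,\gamma,M)}\bigl(\E|\hat f(x)-f(x)|^2\bigr)^{1/2}\le(x^{-1}+Mx^{-\gamma})\,\rho_n(x)\log^Cn .
\]
\end{thm}

For the lower bounds we use either the Hartman--Wintner condition
\begin{equation}\label{eq:HW}
\Re\psi(\lambda)/\log|\lambda|\to\infty,\qquad|\lambda|\to\infty,
\end{equation}
under which $L_t$ has a density $p_t(y)$ that is jointly continuous for $t>0$, or two polynomial conditions. The first is that, for some $\alpha>0$,
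\begin{equation}\label{eq:P1}
\E|L_1|^\alpha<\infty\quad\text{and}\quad\Re\psi(\lambda)\ge|\lambda|^\alpha\ \text{ for large }|\lambda|.
\end{equation}
The second is that, for some $C$ and almost all $y\in\R$,
\begin{equation}\label{eq:P2}
\int_0^{(2+|y|)^C}p_t(y)\,dt\ge(2+|y|)^{-C}e_I(y),\qquad\text{where } e_I(y)=\inf_{s\in I}e^{sy}.
\end{equation}

\begin{thm}\label{thm:lower}
Fix $\beta,\gamma,M,x>0$.
\begin{itemize}
\item[(i)] If $L$ is not monotone and satisfies \eqref{eq:HW}, then $\cR_n(x)=\rho_n(x)\,n^{o(1)}$.
\item[(ii)] If $L$ satisfies \eqref{eq:P1} and \eqref{eq:P2}, then for some $C$ and all large $n$,
\[
\rho_n(x)\log^{-C}n\le\cR_n(x)\le\rho_n(x)\log^Cn .
\]
\item[(iii)] The conclusion of (ii) also holds for Poisson and Gamma processes.
\end{itemize}
\end{thm}

\begin{prop}\label{prop:P2}
Assume \eqref{eq:P1}. Then \eqref{eq:P2} holds in each of the following cases:
\begin{itemize}
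\item[(a)] $\E|L_1|<\infty$ and $|\Im\psi(\lambda)|\le C\Re\psi(\lambda)$ for real $\lambda$ near $0$;
\item[(b)] $L$ is symmetric;
\item[(c)] $L$ is strictly stable, or a Brownian motion with drift.
\end{itemize}
\end{prop}

Case (a) includes the centred processes with finite variance. It also includes every process allowed in \cite[Theorem~3.4]{BS} for which $\Re\psi$ grows polynomially. The next example shows that the lower bound cannot hold for all L\'evy processes.

\begin{exmp}\label{ex:sing}
Let $L=\sum_{k\ge1}Y_k/k!$, where the $Y_k$ are independent simple symmetric random walks with jump rate one. Then $K=[0,\infty)$, so $\rho_n(x)=n^{-\beta/(\pi+2\beta)}$ (see Section~\ref{sec:corproof}). For fixed $t$, almost surely $|Y_k(t)|\le\sqrt k$ for large $k$. Hence, for large $k$, the integer nearest to $k!L_t$ is congruent to $Y_k(t)$ modulo $k$ and determines it. Since $m^{-1}\sum_{k\le m}Y_k(t)^2\to t$, the time $T$ is almost surely a function of $L_T$. Theorem~\ref{thm:upper}, applied to the process $t\mapsto t$, gives $\cR_n(x)\le n^{-1/2+o(1)}$.
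\end{exmp}

We now evaluate \eqref{eq:rho}.

\begin{cor}\label{cor:rates}
Fix $\beta,\gamma,M,x>0$.
\begin{itemize}
\item[(i)] If $L$ is not compound Poisson, then $\rho_n(x)\le n^{-\frac\beta{\pi+2\beta}}$, and so $\cR_n(x)\lesssim n^{-\frac\beta{\pi+2\beta}}\log^Cn$.
\item[(ii)] If $|\psi(\lambda)|\to\infty$ and $|\arg\psi(\lambda)|\to\theta$ as $\lambda\to\infty$, then
\[
\rho_n(x)=n^{-\frac{\beta}{\pi+2\beta-2\theta}+o(1)}.
\]
For strictly stable processes this holds without the term $o(1)$.
\item[(iii)] If $L$ is compound Poisson, then
\[
-\log\cR_n(x)\asymp(\log n)^{\frac{\pi+2\beta}{2\pi+2\beta}}.
\]
\end{itemize}
\end{cor}

\paragraph{Discussion}
A polynomial rate is thus possible exactly when $L$ is not compound Poisson, and among such processes Brownian motion is least favourable up to logarithms. Table~\ref{tab} collects the rates. For $\gamma\le1$ and $x$ bounded away from $0$, Theorem~\ref{thm:upper} is uniform with the weight $x^\gamma$ used in \cite{BS}. For $\gamma<1$ this cannot extend to $x\to0$ without restricting the class, by Remark~\ref{rem:weight}.

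Two questions remain open. We do not identify the power of the logarithm except for Brownian motion. We also have no general matching lower bound for monotone processes without \eqref{eq:P1}--\eqref{eq:P2}, or for processes of infinite activity without \eqref{eq:HW}. In the latter case, Example~\ref{ex:sing} shows that the answer does not depend on $K$ alone.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}\hline
Process & Rate & Up to\\\hline\hline
Brownian motion & $(n\log^{\max(\gamma-1,0)}n)^{-\frac\beta{\pi+2\beta}}$ & constants\\\hline
symmetric, with \eqref{eq:P1} & $n^{-\frac\beta{\pi+2\beta}}$ & logarithms\\\hline
strictly stable & $n^{-\frac\beta{\pi+2\beta-2\theta}}$ & logarithms\\\hline
Brownian with drift, $\beta<3\pi/2$ & $n^{-\frac\beta{\pi+2\beta}}e^{-c_*\sqrt{\log n}}$ & $e^{o(\sqrt{\log n})}$\\\hline
Gamma, variance Gamma & $n^{-\frac\beta{\pi+2\beta}}$ & $n^{o(1)}$\\\hline
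bounded variation, non-zero drift & $n^{-1/2}$ & $n^{o(1)}$\\\hline
compound Poisson & $\exp\bigl(-c(\log n)^{\frac{\pi+2\beta}{2\pi+2\beta}}\bigr)$ & the value of $c$\\\hline
\end{tabular}
\caption{The minimax risk $\cR_n(x)$ over $\cC(\beta,\gamma,M)$.}\label{tab}
\end{table}

\section{Applications}

\subsection{Variance-mean mixture models}

A normal variance-mean mixture with mixing density $f$ is the law of $\mu T+\sigma B_T$. The drift leaves the power of $n$ unchanged, but it reduces the risk by more than any power of $\log n$.

\begin{thm}\label{thm:drift}
Let $L_t=\mu t+\sigma B_t$ with $\mu\ne0$ and $\sigma>0$, and let $\beta<3\pi/2$. For all $\gamma,M,x>0$,
\[
\cR_n(x)=n^{-\frac\beta{\pi+2\beta}}\exp\bigl(-(c_*+o(1))\sqrt{\log n}\bigr),\qquad
c_*=\frac{|\mu|}\sigma\,\frac{\sin(\beta/2)}{\sin(\Theta/2)}\sqrt{\frac x\Theta}.
\]
\end{thm}

The exponent is more than twice the one in \cite[Theorem~3.1]{BP}. For $\beta\ge3\pi/2$ the risk is still $\rho_n(x)$ up to logarithms, and the exponent is the same.

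\subsection{Time-changed L\'evy models}

If $L$ has a Gaussian component, then Theorem~\ref{thm:lower}(i) applies and $\theta=0$. So $\cR_n(x)=n^{-\beta/(\pi+2\beta)+o(1)}$, whatever the jumps are.

For a strictly stable process, $\theta=|\arg\psi(1)|$. A skewed strictly stable process of index in $(1,2)$ satisfies all the assumptions on $L$ in \cite[Theorem~3.4]{BS}, yet its pointwise rate is polynomially faster than the Brownian one.

If $L$ has bounded variation and non-zero drift, then $\theta=\pi/2$ by \cite[Proposition~I.2]{Ber}. Hence $\cR_n(x)=n^{-1/2+o(1)}$, as if $T$ were observed directly.

For a Gamma process, $\theta=0$. A variance Gamma sample can be simulated from the sample of its Gamma subordinator, so it inherits the lower bound. Corollary~\ref{cor:rates}(i) gives the matching upper bound.

\section{Proofs}

Throughout, $n$ is large, $b=2\gamma+2$, and $f_0$ is the density of Lemma~\ref{lem:base}. By Stirling's formula, for real $s$,
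\begin{equation}\label{eq:stir}
|\Gamma(1/2+s+\i v)|^{-1}\lesssim(1+|v|)^{-s}e^{\pi|v|/2},\qquad v\in\R,
\end{equation}
and the reverse inequality holds if $s>-1/2$.

\subsection{Proof of Theorem~\ref{thm:BM}}

The variable $Y=X_1^2/2$ has the law of $T\Xi$, where $\Xi=B_1^2/2$ and $\E\Xi^z=\Gamma(1/2+z)/\sqrt\pi$ for $\Re z>-1/2$. Let $e^{(\pi+2\beta)V}=n\log^kn$.

\emph{Upper bounds.} We have $|k_V(v+\i u)|\le e^{u^2/2}k_V(v)$ for real $u,v$. Move the line of integration in $Q_V$ so that the exponent of $y$ has real part $s$. By \eqref{eq:stir},
\begin{equation}\label{eq:Q}
|Q_V(y)|\le C_s\,(y/V)^se^{\pi V/2}\qquad\text{for every }s\in\R .
\end{equation}
Taking the expectation in $\Xi$ on the line $s=0$ and moving the line back, we find
\[
\E\hat f_V(x)=\frac1{2\pi}\int_\R x^{-\gamma-\i v}\cM[f](\gamma+\i v)\,k_V(v)\,dv .
\]
Since $0\le1-k_V(v)\le Ce^{\beta(|v|-V)}$, the bias is at most $Cx^{-\gamma}e^{-\beta V}$.

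For (i), use \eqref{eq:Q} with $s=0$ and $s=\gamma/2$. The variance is at most
\[
Cn^{-1}e^{\pi V}\,\E\min\{1,(T/V)^\gamma\}\le Cn^{-1}e^{\pi V}V^{-k},
\]
where for $\gamma>1$ we used $f(t)\le Mt^{-\gamma}$. For (ii), use $s=\gamma-1$. As $\E\Xi^{2\gamma-2}<\infty$, the variance is at most $Cx^{-2\gamma}n^{-1}e^{\pi V}V^{-k}$, uniformly in $x$. Both upper bounds follow.

\emph{Lower bounds.} As in \cite{BS}, we perturb by an oscillating log-normal function,
\[
h(t)=t^{-1}e^{-(\log t)^2/2}\bigl(\cos(V\log t)-e^{-V^2/2}\bigr).
\]
It satisfies
\[
\cM[h](1+z)=\sqrt{\pi/2}\,\bigl(e^{(z+\i V)^2/2}+e^{(z-\i V)^2/2}-2e^{(z^2-V^2)/2}\bigr),
\]
so $\int h=0$ and $\|h\|_{\beta,\gamma}\lesssim e^{\beta V}$. Keep $x$ fixed in case (i), and take $x=1/V$ in case (ii). Put
\[
g=\delta x^{-\gamma}h(\cdot/x),\qquad f_*=(1-m)f_0+\frac m{xV}f_0\Bigl(\frac\cdot{xV}\Bigr),
\]
with $\delta=ce^{-\beta V}$ and $m=\frac12\min\{1,(xV)^{1-\gamma}\}$. For small $c$ we have $\|f_*\|_{\beta,\gamma}\le3M/4$, $\|g\|_{\beta,\gamma}\le M/4$ and $|g|\le f_0/2$. So $f_*$ and $f_*+g$ lie in $\cC(\beta,\gamma,M)$. In case (ii), $f_*=f_0$, and both lie in $\cC'$ once $M'\ge2\int t^{2\gamma-2}f_0$.

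Under $f_*$, the density of $\log(Y/(xV))$ at $u$ is at least $cm\min\{e^{u/2},e^{-(b-1)u}\}$. By Fourier inversion and the reverse of \eqref{eq:stir}, adding $g$ changes this density by at most $C_s\delta x^{1-\gamma}e^{-\pi V/2}e^{-su}$, for every $s>-1/2$. Take $s=-1/3$ for $u<0$ and $s=b$ for $u\ge0$. The $\chi^2$-distance is then
\[
\lesssim\delta^2x^{2-2\gamma}e^{-\pi V}/m\asymp V^ke^{-(\pi+2\beta)V}\asymp1/n .
\]
The sign of $X_1$ carries no information, and $x^\gamma g(x)\asymp e^{-\beta V}$. Lemma~\ref{lem:LeCam} completes the proof.\qed

\subsection{Harmonic measure and admissible curves}

Replace $T$ by $T/x$ and $L_t$ by $L_{xt}$. This turns $f(x)$ into $xf(x)$, the value at $1$ of the new density. It turns $M$ into $Mx^{1-\gamma}$ and $\rho_n(x)$ into $\rho_n(1)$, and it preserves all hypotheses. So we may take $x=1$ in Theorems~\ref{thm:upper} and~\ref{thm:lower}. We use the notation
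\begin{gather*}
N=\tfrac12\log n,\qquad\zeta=\log w=\xi+\i\eta,\qquad\jw=|w|+|w|^{-1},\qquad a=\frac\pi{4\Theta}<\frac12,\\
U(w)=\Re w-N\omega(w),\qquad m=\log\rho_n(1)=\inf_\Gamma\sup_\Gamma U\in[-N,0].
\end{gather*}
Functions of $w$ are also regarded as functions of $\zeta$. We apply the maximum principle on subsets of a strip to subharmonic functions that are bounded above, so the ends $\xi=\pm\infty$ can be ignored. For $|\eta|\ge\Theta$ we extend $\omega$ by $\omega=(\Theta-|\eta|)/\beta$.

\begin{lem}\label{lem:omega}
The function $\omega$ is superharmonic in $\zeta\in\mathbb C$ and harmonic in $S\setminus K$. It satisfies $\omega\le(\Theta-|\eta|)/\beta$, and
\[
|\omega(\zeta)-\omega(\zeta')|\le C|\zeta-\zeta'|^{1/2}\quad\text{for }|\zeta-\zeta'|\le1,
\]
where $C$ depends only on $\beta$. If $L$ is not compound Poisson, then $\omega\ge1-|\eta|/\Theta$ in $S$.
\end{lem}

\begin{proof}
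The upper bound holds because $K\subset\{|\eta|\le\pi/2\}$. Every point of $\psi(Z)$ is joined to $0$ by a curve in $\psi(Z)$, and in the $\zeta$-plane this curve is unbounded. By Theorem~\ref{thm:Beur}, $1-\omega(\zeta)\le C\dist(\zeta,\log K)^{1/2}$. These two boundary estimates and the interior gradient estimate give $|\nabla\omega|\le C\delta^{-1/2}$ at distance $\delta$ from $\log K\cup\{|\eta|=\Theta\}$. The H\"older bound follows. At points of $K$ and of $\{|\eta|=\Theta\}$, the function $\omega$ touches a local harmonic majorant, so it is superharmonic.

If $L$ is not compound Poisson, then $\psi$ is unbounded on $\R$ \cite[Corollary~I.3]{Ber}. So for every $\xi_1$, a piece of the curve $\Re\psi+\i|\Im\psi|$, which lies in $K$, runs in $\{\eta\ge0\}$ from $\xi=-\infty$ to $\xi=\xi_1$. Within $\{\xi<\xi_1\}$, every path from $\{\eta=0\}$ to $\{|\eta|=\Theta\}$ meets this piece or its mirror image. Letting $\xi_1\to\infty$, we get $\omega=1$ on $\{\eta=0\}$. The minimum principle gives the last claim.
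\end{proof}

For $R\ge R_0$, where $R_0$ is a large constant, put
\[
\epsilon=\frac1{N^2R},\qquad D=\{|w|\le NR,\ |\eta|\le\Theta-\epsilon\},\qquad S'=\{|\eta|<\Theta+2\epsilon\}.
\]
On $\ell\cap\{|w|\ge NR\}$ we have $U\le\Re w\le-3N$. The next lemma moves curves into $D$.

\begin{lem}\label{lem:short}
Let $m'\ge-2N$. Let $\Gamma$ be a curve in $S'$ which starts at $0$ or in $\{|w|<NR\}$, and ends along $\ell$. Suppose that $U\le m'$ on $\Gamma\cap\{|w|\le NR\}$ and $\cos\eta\le3/R$ on the rest of $\Gamma$. Then there is a curve in $D$, ending at $NRe^{\i\phi}$, on which
\[
U\le m'+C+CNR^{-1/2},\qquad C=C(\beta).
\]
Its starting point is that of $\Gamma$, with $\eta$ truncated to $[-\Theta+\epsilon,\Theta-\epsilon]$.
\end{lem}

\begin{proof}
Replace each excursion of $\Gamma$ into $\{|w|>NR\}$ by the arc of $\{|w|=NR\}$ between its endpoints. Replace the final, unbounded excursion by the arc to $NRe^{\i\phi}$. Every value of $\eta$ on such an arc is taken on the closure of the excursion, so $\Re w\le3N$ on the arc.

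Let $w$ lie on one of these arcs. If $\Re w\le-2N$, then $U(w)\le m'+C$. Otherwise, move along the arc in the direction in which the real part increases. Since $|\cos\eta|\le3/R$ throughout this motion, an endpoint is reached within an angle $O(1/R)$. This endpoint is not $NRe^{\i\phi}$, so it lies on $\Gamma$. Lemma~\ref{lem:omega} gives $U(w)\le m'+CNR^{-1/2}$.

Finally truncate $\eta$. This changes $U$ by $O(NR\epsilon+N\sqrt\epsilon)=O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Here all constants depend only on $\beta$ and $\gamma$. Take $R=N^2$, so that $\epsilon=N^{-4}$.

\textbf{Step 1: the data.} By \eqref{eq:ident} and Chebyshev's inequality, each block average is within $C\sqrt{N/n}$ of $\cL[f](w)$ with probability at least $3/4$. By Hoeffding's inequality and a union bound, $|\hat F-\cL[f]|\le C\sqrt{N/n}$ on $\cW$ outside an event of probability $2n^{-2}$. By \eqref{eq:sector}, this event contributes at most $2M/n$ to the risk. Outside it, every density within $1/n$ of $f$ in $L^1$ is accepted. Hence $\hat f\in\cC(\beta',\gamma,M)$ with $\beta'=\beta-1/n$. Put $g=\hat f-f$ and $G=\cL[g]$. Then
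\begin{equation}\label{eq:net}
\|g\|_1\le2,\qquad\|g\|_{\beta',\gamma}\le2M,\qquad|G|\le2n^{-1/2}\log n\ \text{ on }\cW .
\end{equation}

\textbf{Step 2: continuation and inversion.} Let $\Theta'=\pi/2+\beta'$. In the integral defining $G(w)$, deform the path into the segment $[0,1/|w|]$, followed by a circular arc and by the ray $\arg t=-\eta\beta'/\Theta'$. By Cauchy's theorem, such deformations continue $G$ analytically to $|\eta|<\Theta'$. On the ray, $\Re(wt)\ge|wt|(\Theta'-|\eta|)/\Theta'$. Using $\|g\|_1$ on the segment and \eqref{eq:sector} elsewhere, we get
\begin{equation}\label{eq:Gcont}
|G(w)|\le C(1+M)\,\frac{1+|w|^{\gamma-1}}{\Theta'-|\eta|}.
\end{equation}
By Abel summation of the Fourier integral, $g(1)=\lim_{\delta\downarrow0}\pi^{-1}\Im\int_0^{\i\infty}e^{(1+\i\delta)w}G(w)\,dw$. Rotating the path to $\ell$ and then letting $\delta\to0$ gives
\begin{equation}\label{eq:inv}
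g(1)=\frac1\pi\Im\int_\ell e^wG(w)\,dw .
\end{equation}

\textbf{Step 3: propagation of the error.} Let $\gamma_0=\min(\gamma,1)/2$ and
\[
G_*(w)=w^{1-\gamma_0}(1+w^a)^{-(\gamma+2)/a}\,G(w).
\]
Then $|G_*|\le C|G|$, and by \eqref{eq:Gcont}, $|G_*|\le C(1+M)\jw^{-\gamma_0}/(\Theta'-|\eta|)$. On $\{|\eta|\le\pi/2\}$, therefore, $G_*$ is $C(1+M)$-Lipschitz in $\zeta$, and $|G_*|\le(1+M)/n$ when $|\xi|\ge\log^2n$. With \eqref{eq:net}, this gives $|G_*|\le C(1+M)Ne^{-N}$ on $K$. On $\{|\eta|=\Theta-\epsilon\}$ we have $N\omega\le1$ and $|G_*|\le C(1+M)N^4$. The maximum principle for $\log|G_*|+N\omega$ off $K$ now yields
\[
|G_*|\le(1+M)N^Ce^{-N\omega}\qquad\text{for }|\eta|\le\Theta-\epsilon .
\]

\textbf{Step 4: choice of the contour.} Let $H$ be a primitive of $e^wG(w)$ with respect to $w$. By Step~3,
\begin{equation}\label{eq:Hprime}
|dH/d\zeta|\le(1+M)N^Ce^{U}|w|^{\gamma_0}(1+|w|)^{\gamma+2}\qquad\text{for }|\eta|\le\Theta-\epsilon .
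\end{equation}
In particular $H$ has a limit $H(0)$ as $w\to0$ in $D$. Take an admissible curve on which $U\le m+1$. On it $\Re w\le N+1$, so Lemma~\ref{lem:short} gives a curve $\Gamma'$ in $D$ from $0$ to $NRe^{\i\phi}$ on which $U\le m+C$.

Tile $D$ in the $\zeta$-plane by rectangles with sides between $\epsilon/2$ and $\epsilon$. On each of them $U$ oscillates by $O(1)$. The diameter of the connected set $H(\Gamma')$ is at most the sum of the diameters of the images of the rectangles that meet $\Gamma'$. The sum of $\sup|w|^{\gamma_0}$ over all rectangles is at most $N^C$. So \eqref{eq:Hprime} gives
\[
|H(NRe^{\i\phi})-H(0)|\le(1+M)N^Ce^m .
\]
The rest of $\ell$ contributes at most $(1+M)e^{-N}$ to \eqref{eq:inv}. Hence $|g(1)|\le(1+M)N^C\rho_n(1)$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

The upper bounds follow from Theorem~\ref{thm:upper}. In all three cases, $K$ has the following two properties.
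\begin{itemize}
\item[(K1)] The function $\omega$ is non-increasing on $(0,\infty)$.
\item[(K2)] For every $r\ge1$ there is $d\ge r$ such that each point of $K\cap\{|w|\le r\}$ is joined to $0$ by a curve in $K\cap\{|w|\le d\}$.
\end{itemize}
Indeed, except in the Poisson case, $\Re\psi(z)\to\infty$ as $z\to\infty$ in $Z$, by Lemma~\ref{lem:shift}. Thus $K=\psi(Z)$, and the images of the segments $[0,z]$ give (K2). Also $\omega=1$ on $(0,\infty)$ by Lemma~\ref{lem:omega}.

For a Poisson process of rate $c_0$, the set $K$ is the circle with diameter $[0,2c_0]$. So (K2) holds, and $\omega=1$ on $(0,2c_0]$. For $\xi>\xi_0\ge\log2c_0$, the maximum principle gives $\omega(\xi+\i\eta)\le\omega(2\xi_0-\xi+\i\eta)$, which proves (K1).

\subsubsection{Construction of the perturbation}

\begin{prop}\label{prop:pert}
Assume (K1) and (K2). There are constants $C$ and $R_0$, depending only on $\beta$ and $\gamma$, with the following property. For every $r\ge1$, all large $n$ and all $R\in[R_0,N^{1/a}]$, there is a real function $g$ on $(0,\infty)$ such that
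\begin{itemize}
\item[(a)] $\int g=0$, $\|g\|_{\beta,\gamma}\le1$ and $|g(t)|\le(1+t)^{-b}$;
\item[(b)] $|\cL[g]|\le n^{-1/2}$ on $K$;
\item[(c)] $\int_{t\notin[t_0,t_1]}|g|\le1/n$, where $t_0=1/(CR^2)$ and $t_1=CNR^2/r$;
\item[(d)] $g(1)\ge\rho_n(1)\,N^{-C}e^{-CNR^{-a}}$.
\end{itemize}
\end{prop}

\begin{proof}
We construct a primitive of $e^w\cL[g](w)$. It is obtained from the indicator function of a component of a sublevel set of $U$, corrected so as to be holomorphic. To obtain (c), we add a harmonic weight and work with
\[
\tilde U=U-NW,\qquad W(w)=\Re\Bigl[\Bigl(\frac w{NR^2}\Bigr)^a+\Bigl(\frac r{R^2w}\Bigr)^a\Bigr].
\]
The function $\tilde U$ is subharmonic. In $S'$ the real part of each of the two terms in $W$ is at least half its modulus.

\textbf{Step 1: a sublevel set of $U$.} Let $m_1=m-d-1$, with $d$ from (K2). Let $A_1$ be the component of $\{w\in S:U<m_1\}$ that contains the tail of $\ell$.

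The set $A_1$ does not meet $(0,\infty)$. Otherwise, as $U$ increases there by (K1), some admissible curve would have $\sup U\le m_1<m$. Nor does $A_1$ meet $K\cap\{|w|\le r\}$. Otherwise $-N<m_1$, and on the curve given by (K2) we would have $U\le d-N<m-1$, again contradicting the definition of $m$.

So $U+2N\Re(w/r)^a$ is bounded and harmonic on $A_1\cap\{|w|<r\}$. Its boundary values are at least $m_1$: we have $U=m_1$ on $\partial A_1\cap S$, $U\ge-r\ge m_1$ where $|\eta|=\Theta$, and $U\ge m_1-N$ where $|w|=r$. Therefore
\begin{equation}\label{eq:A1}
U\ge m_1-2NR^{-a}\qquad\text{on }A_1\cap\{|w|\le r/R\}.
\end{equation}

\textbf{Step 2: a sublevel set of $\tilde U$.} Let $m_*=m-C_0(d+NR^{-a})$, where $C_0=C_0(\beta)$ is large. If $R_0$ and $n$ are large, then $m_*\ge-2N$. Let $A$ be the component of $\{w\in S':\tilde U<m_*\}$ that contains the tail of $\ell$. We claim that
\begin{equation}\label{eq:A}
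A\subset\{\eta>0,\ |w|>r/R\}.
\end{equation}
If not, some curve in $A\cap\{|w|\ge r/R\}$ starts on $\{\eta=0\}\cup\{|w|=r/R\}$ and ends along $\ell$. At its points with $|w|\ge NR$,
\[
\Re w\le N+NW\le2N+N\bigl(|w|/(NR)\bigr)^a\le3|w|/R .
\]
In particular its starting point has $|w|<NR$. At its points with $|w|\le NR$ we have $U\le m_*+2NR^{-a}$. If $C_0$ is large, Lemma~\ref{lem:short} yields a curve in $D$ to $NRe^{\i\phi}$ on which $U<m_1-2NR^{-a}$. This curve lies in $A_1$ and starts on $(0,\infty)$ or on $\{|w|=r/R\}$. This contradicts Step~1 and proves \eqref{eq:A}.

\textbf{Step 3: the holomorphic correction.} We work in the $\zeta$-plane. Let $h(\zeta)=\epsilon/\jw$. By Lemma~\ref{lem:omega}, $\tilde U$ oscillates by $O(1)$ on the disc of radius $h(\zeta)$ about $\zeta$. Put
\[
\chi(\zeta)=\min\{1,\dist(\zeta,S'\setminus A)/h(\zeta)\}.
\]
This function is locally Lipschitz. Where $0<\chi<1$ we have $|\nabla\chi|\le2/h$. There we also have $|\tilde U-m_*|\le C$, since $\tilde U=m_*$ on $\partial A\cap S'$. Elsewhere $\nabla\chi=0$ almost everywhere.

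Apply Theorem~\ref{thm:Horm} on $S'$ with the subharmonic weight $\varphi=2(\tilde U-m_*)+4\log\jw$. Since $1+|\zeta|^2\le C\jw$, we obtain $u$ with $\bar\partial u=\bar\partial\chi$ and
\[
\int_{S'}|u|^2e^{-2(\tilde U-m_*)}\jw^{-6}\le C\epsilon^{-2}\int_{S'}\jw^{-2}\le C\epsilon^{-2}.
\]
The function $H=\chi-u$ is holomorphic. If $|\eta|\le\Theta+\epsilon$, the disc of radius $h(\zeta)$ about $\zeta$ lies in $S'$. Either $\chi$ is constant on this disc, or $\tilde U(\zeta)\ge m_*-C$. In both cases the $L^2$-norm of $H-\chi(\zeta)$ on the disc is at most $C\epsilon^{-1}\jw^3e^{\tilde U(\zeta)-m_*}$. Cauchy's estimates give
\[
|H-\chi|+|dH/d\zeta|\le C\epsilon^{-3}\jw^5e^{\tilde U-m_*}\qquad\text{for }|\eta|\le\Theta+\epsilon .
\]
The right side tends to $0$ as $w\to0$, and as $w\to\infty$ along $\ell$ or its mirror image $\bar\ell$. By \eqref{eq:A}, the corresponding limits of $H$ are $0$, $1$ and $0$. Define
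\[
G_0(w)=e^{m_*-w}\frac{dH}{dw},\qquad G(w)=\i N^{-C_1}\bigl(G_0(w)-\overline{G_0(\bar w)}\bigr).
\]
Then $G(\bar w)=\overline{G(w)}$ and
\begin{equation}\label{eq:Gint}
\int_\ell e^wG(w)\,dw=\i N^{-C_1}e^{m_*}.
\end{equation}
Since $R\le N^{1/a}$ and $r\ge1$, we have $\epsilon^{-3}\jw^{b+6}e^{-NW/2}\le N^C$. So for any given $C_2$ we can choose $C_1$ such that
\begin{equation}\label{eq:Gbound}
|G|\le N^{-C_2}\jw^{-b}e^{-N\omega-NW/2}\qquad\text{for }|\eta|\le\Theta+\epsilon .
\end{equation}

\textbf{Step 4: the function $g$.} Let $g(t)=(2\pi\i)^{-1}\int_{\i\R}e^{tw}G(w)\,dw$. It is real. Moving the line to the right shows that $g(t)=0$ for $t\le0$. For $t>0$, rotate the two half-lines to $\ell$ and $\bar\ell$. Then \eqref{eq:Gint} gives (d), and \eqref{eq:Gbound} gives
\begin{equation}\label{eq:gt}
|g(t)|\le CN^{-C_2}\int_0^\infty\langle v\rangle^{-b}\exp\Bigl(-ctv-\frac N4\Bigl(\frac r{R^2v}\Bigr)^a\Bigr)dv\le(1+t)^{-b}.
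\end{equation}
Hence $\cL[g]=G$ on $\{\Re w\ge0\}$. This gives (b), and $\int g=G(0)=0$.

Let $C_3$ be large. If $t\ge C_3NR^2/r$, the exponent in \eqref{eq:gt} is at most $-ctv/2-3N$, so $|g(t)|\le e^{-3N}(1+t)^{-b}$. If $t\le1/(C_3R^2)$, integrate instead along $\Re w=C_3NR^2$. There $|e^{tw}|\le e^N$ and $W\ge8$, so $|g(t)|\le e^{-3N}$. This proves (c).

Finally, $\cM[g](z)=\Gamma(1-z)^{-1}\int_0^\infty w^{-z}G(w)\,dw$ for $0<\Re z<1$ by Fubini's theorem, and for $0<\Re z<b$ by analytic continuation. For $z=\gamma+\i v$, rotate the path to $\eta=-(\Theta+\epsilon)\operatorname{sgn}v$. By \eqref{eq:stir} and \eqref{eq:Gbound},
\[
|\cM[g](\gamma+\i v)|\le CN^{-C_2}(1+|v|)^{\gamma}e^{-(\beta+\epsilon)|v|}.
\]
So $\|g\|_{\beta,\gamma}\le CN^{-C_2}\epsilon^{-\gamma-1}\le1$ if $C_2$ is large.
\end{proof}

\subsubsection{From Laplace transforms to densities}

Let $g$ be as above, $\tilde g=g1_{[t_0,t_1]}$ and $\tilde G=\cL[\tilde g]$. Put
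\[
p=\int_0^\infty f_0(t)\,p_t\,dt,\qquad\Delta=\int_0^\infty\tilde g(t)\,p_t\,dt .
\]
In the Poisson case, densities refer to counting measure. For small $c$ and any $J\ge1$, the function $f_0+cg/J$ lies in $\cC(\beta,\gamma,M)$. By (c) and Lemma~\ref{lem:LeCam}, we have $\cR_n(1)\gtrsim g(1)/J$ as soon as there is a function $\Delta'$ with
\begin{equation}\label{eq:goal}
\int(\Delta')^2/p\le J^2/n,\qquad\|\Delta-\Delta'\|_1\le C/n .
\end{equation}

The function $\tilde G$ is entire, and $|\tilde G|\le2n^{-1/2}$ on $K$. Exclude the Poisson case for now, and let $0<\varrho\le\min\{1,N/(2t_1)\}$ and $0<\vartheta\le1$. We claim that
\begin{equation}\label{eq:near}
|\tilde G(w)|\le2n^{-1/2}\exp\bigl(8\sqrt{N\varrho t_1}+\vartheta N-\vartheta t_0\Re w\bigr)\qquad\text{if }\dist(w,K)\le2\varrho .
\end{equation}
Indeed, $\|\tilde g\|_1\le1$, so $|\tilde G|\le e^{3N}$ on the disc of radius $2N/t_1$ about $w$. The set $K$ is unbounded and path-connected. By Theorem~\ref{thm:Beur}, a Brownian motion from $w$ leaves this disc before hitting $K$ with probability at most $2\sqrt{\varrho t_1/N}$. Since $\log|\tilde G|$ is subharmonic, \eqref{eq:near} holds with $\vartheta=0$. This suffices when $\Re w<0$. When $\Re w\ge0$, take a weighted geometric mean with the bound $|\tilde G(w)|\le e^{-t_0\Re w}$.

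Next we separate the large jumps. For $\Lambda\ge1$, let $\nu_\Lambda$ be the restriction of $\nu$ to $\{|y|>\Lambda\}$, let $\kappa$ be its mass, and put $\hat\nu_\Lambda(z)=\int e^{\i zy}\nu_\Lambda(dy)$. Let $L'$ be $L$ with these jumps removed, let $p'_t$ be the density of $L'_t$, and let $\Pi_t$ count the removed jumps. Then
\[
\Delta=\sum_{k\ge0}\nu_\Lambda^{*k}*\Delta_k,\qquad\Delta_k=\int\tilde g(t)\,e^{-\kappa t}\frac{t^k}{k!}\,p'_t\,dt .
\]
The Fourier transform of $\Delta_k$ at $z\in Z$ is $(-1)^k\tilde G^{(k)}(\psi(z)+\hat\nu_\Lambda(z))/k!$. Suppose that $|\hat\nu_\Lambda|\le\varrho$ on a line $\R+\i s\subset Z$. Cauchy's estimate with radius $\varrho$, the bound \eqref{eq:near} and Fourier inversion give
\begin{equation}\label{eq:Dk}
|\Delta_k(y)|\le C\varrho^{-k}n^{-1/2}e^{sy}\,e^{8\sqrt{N\varrho t_1}+\vartheta N}\int_\R e^{-\vartheta t_0\Re\psi(\lambda+\i s)}\,d\lambda .
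\end{equation}
For a number $k_0$ and a set $E\subset\R$, we shall take $\Delta'=\sum_{k\le k_0}\nu_\Lambda^{*k}*(\Delta_k1_E)$. Then
\begin{equation}\label{eq:rest}
\|\Delta-\Delta'\|_1\le\sup_{t_0\le t\le t_1}\P(\Pi_t>k_0\text{ or }L'_t\notin E).
\end{equation}

\subsubsection{Proof of (i)}

Fix $\Lambda$ so large that $\kappa\le1$ and $L'$ is not monotone. Let $\delta\in(0,1)$. Take a large constant $R=R(\delta)$ and $r=R^3$, so that $t_0$ is a constant and $t_1=CN/R$. Below, $C$ does not depend on $\delta$.

By (d), $g(1)\ge\rho_n(1)e^{-\delta N}$. Apply \eqref{eq:Dk} with $\varrho=1$, $s=0$ and $\vartheta=\delta$. The integral there is finite by \eqref{eq:HW}, so $|\Delta_k|\le n^{-1/2}e^{3\delta N}$ for large $n$. On the other hand, $p=\sum_k\nu_\Lambda^{*k}*q_k$, where
\[
q_k(y)=\int f_0(t)\,e^{-\kappa t}\frac{t^k}{k!}\,p'_t(y)\,dt\ge e^{-C(1+k+|y|)}.
\]
The inequality follows from Lemma~\ref{lem:pos}, by integrating over a unit interval at $t=C(1+k+|y|)$.

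Take $k_0=\delta N$ and $E=[-\delta N,\delta N]$. Then $|\Delta'|\le n^{-1/2}e^{C\delta N}p$. The processes $\Pi$ and $L'$ have all exponential moments. By Chernoff's bound with parameter $3/\delta$, the right side of \eqref{eq:rest} is at most $3e^{-3N+C_\delta t_1}$, which is at most $3/n$ if $R$ is large. Thus \eqref{eq:goal} holds with $J=e^{C\delta N}$, and $\cR_n(1)\ge\rho_n(1)e^{-C\delta N}$ for large $n$. Since $\delta$ is arbitrary, (i) follows.

\subsubsection{Proof of (ii)}

Take $r=1$, $R=N^{1/a}$, $\varrho=1/(Nt_1)$ and $\vartheta=1/N$. Then $g(1)\ge\rho_n(1)N^{-C}$ and $N^{-C}\le t_0\le t_1\le N^C$. It remains to prove \eqref{eq:goal} with $J=N^C$.

We first choose two numbers $y_0$ and $\tau$. If $L$ is not monotone, put $y_0=0$ and $\tau=1/N$. Then $\P(|L'_\tau|\le1)\ge1/2$ for all $\Lambda\ge1$.

If $L$ is monotone, say increasing, let $\Phi$ be the Laplace exponent of $L'$. Since $1-\cos y\le C(1-e^{-y})$ for $y\ge0$, condition \eqref{eq:P1} gives $\Phi(v)\ge cv^\alpha-C$, uniformly in $\Lambda\ge1$. So we can take $y_0=N^{-C}$ with
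\[
\P(L'_t<y_0)\le e^{1-t_0\Phi(1/y_0)}\le1/n\qquad\text{for }t\ge t_0 .
\]
Put $\tau=y_0/N$. As $\Phi(v)\le Cv$ for $v\ge1$, we have $\P(L'_\tau\le y_0/2)\ge1/2$.

By the moment condition in \eqref{eq:P1}, we can now take $\Lambda=N^C$ such that $\kappa\le\tau\varrho^2/(2N)$. By the Cauchy--Schwarz inequality, $|\hat\nu_\Lambda|\le C\sqrt\kappa\le\varrho$ on $Z$. So \eqref{eq:Dk}, \eqref{eq:P1} and Lemma~\ref{lem:shift} give
\begin{equation}\label{eq:Dk2}
\Delta_k(y)^2\le N^Cn^{-1}\varrho^{-2k}e_I(y).
\end{equation}
For monotone $L$ we used here that $e_I$ is the indicator of a half-line which carries $\Delta_k$.

Take $k_0=N$ and $E=\{y_0\le|y|\le y_1\}$. We have $\E e^{\pm L'_t/\Lambda}\le e^{Ct}$ uniformly in $\Lambda$, and $\kappa t_1\le1/N$. Hence \eqref{eq:rest} is at most $C/n$ for $y_1=\Lambda(Ct_1+2N)$, which is at most a power of $N$.

Let $\bar p=\int_0^\infty(1+t)^{-b}p_t\,dt$. Then $p\ge c\bar p$ and $\bar p\ge2^{-b}\,\bar p*p_\tau$. Moreover $\bar p(y)\ge(2+|y|)^{-C}e_I(y)$ by \eqref{eq:P2}. Expanding $p_\tau$ according to the number of large jumps, we get $p\ge\sum_k\nu_\Lambda^{*k}*q_k$, where now
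\[
q_k=c\,\frac{\tau^k}{k!}\,\bar p*p'_\tau\ge N^{-C}\frac{\tau^k}{k!}\,e_I\qquad\text{on }E .
\]
The last inequality holds by the choice of $\tau$. By the Cauchy--Schwarz inequality and \eqref{eq:Dk2},
\[
\int\frac{(\Delta')^2}p\le\sum_{k\le N}\kappa^k\int_E\frac{\Delta_k^2}{q_k}\le\frac{N^C}n\sum_{k\le N}k!\Bigl(\frac\kappa{\tau\varrho^2}\Bigr)^k\le\frac{2N^C}n .
\]

\subsubsection{Proof of (iii)}

Take $r,R,\varrho,\vartheta$ as in (ii). For a Poisson process, the numbers $\Delta(k)$ are the Fourier coefficients of $\tilde G\circ\psi$, so $|\Delta(k)|\le2n^{-1/2}$. Also $p(k)\ge c(1+k)^{-C}$. Hence \eqref{eq:goal} holds, with $J$ a power of $N$, for $\Delta'=\Delta1_{[0,N^C]}$.

For a Gamma process we may assume $\psi(\lambda)=c_0\log(1-\i\lambda)$. The Fourier transform of $y\Delta(y)$ is $-\i\tilde G'(\psi)\psi'$. By \eqref{eq:near} and Cauchy's estimate,
\[
|y\Delta(y)|\le N^Cn^{-1/2}\int_\R(1+|\lambda|)^{-1-c_0t_0/N}\,d\lambda\le N^Cn^{-1/2}.
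\]
The explicit Gamma density gives $p(y)\ge cy^{-1}(2+|\log y|)^{-2}(1+y)^{-C}$: integrate over $t\le1/|\log y|$ for small $y$, and over $c_0t\in[y,y+1]$ for large $y$. For $t\in[t_0,t_1]$ and large $C$, the variable $L_t$ lies in $E=[e^{-N^C},N^C]$ with probability at least $1-1/n$. So \eqref{eq:goal} holds, with $J$ a power of $N$, for $\Delta'=\Delta1_E$.\qed

\subsection{Proof of Proposition~\ref{prop:P2}}

In cases (a) and (b) there are $\alpha'\in(0,1]$, $j>1/\alpha'$ and $\theta'<\pi/2$ such that $|\psi(\lambda)|\le C|\lambda|^{\alpha'}$ and $j|\arg\psi(\lambda)|\le\theta'$ near $0$. In case (a), take $\alpha'=1$ and $j$ close to $1$. In case (b), $\psi$ is real, and we take $\alpha'=\min(\alpha,1)$.

For $q>0$ let $k(t)=(t-1)^{j-1}e^{-q(t-1)}/\Gamma(j)$, $t>1$. Then
\[
\int_1^\infty k(t)\,p_t(y)\,dt=\frac1{2\pi}\int_\R\Re\frac{e^{-\i\lambda y-\psi(\lambda)}}{(q+\psi(\lambda))^j}\,d\lambda .
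\]
Put $Y=2+|y|$ and $q=Y^{-C'}$ with $C'$ large. For $|\lambda|\le c/Y$ the integrand is at least $c|q+\psi|^{-j}$, so this range contributes at least $cq^{1/\alpha'-j}$. The rest contributes $O(Y^{2j})$, because $\Re\psi\ge c\min(\lambda^2,1)$ and $e^{-\Re\psi}$ is integrable. Hence the left side is at least $2$. The densities $p_t$, $t\ge1$, are uniformly bounded, so the range $t>q^{-2}$ contributes at most $1$. Since $k\le Cq^{1-j}$, we get $\int_0^{q^{-2}}p_t(y)\,dt\ge cq^{j-1}$. As $e_I\le1$, this proves \eqref{eq:P2}.

For a non-monotone strictly stable process of index $\alpha_0$, Lemma~\ref{lem:pos} and scaling give $p_1(0)>0$. Hence $p_t(y)\ge ct^{-1/\alpha_0}$ for $t\ge C|y|^{\alpha_0}$. For a stable subordinator, $e_I=1_{[0,\infty)}$ and $\int_0^{y^{\alpha_0}}p_t(y)\,dt=cy^{\alpha_0-1}$ for $y>0$.

For $L_t=\mu t+\sigma B_t$ with $\mu>0$, we have $I=[0,2\mu/\sigma^2]$ and $p_t(y)=e_I(y)p_t(|y|)$. Moreover $p_t(|y|)\ge c(1+|y|)^{-1/2}$ for $t-|y|/\mu\in[1,2]$. The remaining cases follow by a change of sign.\qed

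\subsection{Proof of Corollary~\ref{cor:rates}}\label{sec:corproof}

From now on $U=x\Re w-N\omega$. For every $r>0$, an admissible curve crosses the boundary of $\{|w|>r,\ \eta>\pi/2\}$. Hence
\begin{equation}\label{eq:barrier}
\log\rho_n(x)\ge-xr-N\sup\{\omega(w):|w|\ge r,\ \eta\ge\pi/2\}.
\end{equation}
Put $\omega_\theta=\min\{1,(\Theta-|\eta|)/(\Theta-\theta)\}$. Suppose that $\omega\ge\omega_\theta$. Follow the imaginary axis up to a very large radius, and then an arc to $\ell$. On this curve $U\le-N\beta/(\Theta-\theta)$, so $\rho_n(x)\le n^{-\beta/(\pi+2\beta-2\theta)}$. If $\omega=\omega_\theta$, then \eqref{eq:barrier} with $r\to0$ shows that equality holds.

With Lemma~\ref{lem:omega}, this proves (i). It also gives the value of $\rho_n$ in Example~\ref{ex:sing}. For a strictly stable process, scaling shows that $Z=\R$. So $K$ consists of the rays $\eta=\pm\theta$, and $\omega=\omega_\theta$.

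Now consider the general case of (ii). By Lemma~\ref{lem:shift}, the translates of $\log K$ by $-\xi_0$ converge locally to the lines $\eta=\pm\theta$ as $\xi_0\to\infty$. The translates of $\omega$ are equicontinuous by Lemma~\ref{lem:omega}. Any limit is bounded, equals $1$ on these lines and $0$ on $\{|\eta|=\Theta\}$, and is harmonic elsewhere in the strip. So $\omega-\omega_\theta\to0$ uniformly as $|w|\to\infty$.

The lower bound follows from \eqref{eq:barrier} with $r=\sqrt N$. For the upper bound, follow $K\cap\{\eta\ge0\}$ from $0$ until $|w|=\sqrt N$. Continue along an arc to the imaginary axis, along this axis to $|w|=N^2$, and along an arc to $\ell$. On this curve $U\le-N\beta/(\Theta-\theta)+o(N)$.

In (iii), $K$ is bounded, so the maximum principle gives $\omega\le C\Re w^{-2a}$. By \eqref{eq:barrier} with $r=N^{1/(1+2a)}$, we get $\log\rho_n(x)\ge-CN^{1/(1+2a)}$.

Conversely, $w\mapsto w^{2a}$ maps $S$ onto a half-plane. There the positive superharmonic function $\omega$ dominates a multiple of a Green function, away from its pole. Fix an admissible curve which follows $K$ from $0$ to a non-zero point, and then an arc to $\ell$. On it $\omega\ge c(1+|w|)^{-2a}$, so
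\[
U\le C-c|w|-cN(1+|w|)^{-2a}\le-cN^{1/(1+2a)}.
\]
Thus $-\log\rho_n(x)\asymp N^{1/(1+2a)}$, and $1/(1+2a)=(\pi+2\beta)/(2\pi+2\beta)$. Theorem~\ref{thm:upper} gives the upper bound on $\cR_n(x)$. A compound Poisson sample can be simulated from the numbers of jumps, so the lower bound follows from Theorem~\ref{thm:lower}(iii).\qed

\subsection{Proof of Theorem~\ref{thm:drift}}

By Theorem~\ref{thm:lower}(ii) and Proposition~\ref{prop:P2}, it suffices to evaluate $\rho_n(x)$. The set $K$ is the parabola $\psi(\R)$ together with its interior. On the upper branch of the parabola, $\eta\sim\sqrt2\,|\mu|\sigma^{-1}|w|^{-1/2}$ as $|w|\to\infty$.

For $0\le\eta\le\Theta$ put $v=\omega-1+\eta/\Theta$, which is non-negative by Lemma~\ref{lem:omega}. Above the parabola $v$ is bounded and harmonic. It equals $\eta/\Theta$ on the parabola and $0$ for $\eta=\Theta$. Since $\Theta<2\pi$, the harmonic function
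\[
v_0=\frac{\sqrt2\,|\mu|}{\sigma\Theta}\,|w|^{-1/2}\,\frac{\sin((\Theta-\eta)/2)}{\sin(\Theta/2)}
\]
is non-negative. Fix $q\in(1/2,\pi/\Theta)$. For every $\delta>0$, the maximum principle gives
\begin{equation}\label{eq:vv0}
|v-v_0|\le\delta v_0+C_\delta|w|^{-q}\cos\bigl(q(\eta-\Theta/2)\bigr)
\end{equation}
above the parabola, outside a disc that depends on $\delta$.

Let $r_*=N/(x\Theta)$ and write $w=r_*ue^{\i(\pi/2+s)}$. Then
\[
U=-\frac{N\beta}\Theta+\frac N\Theta\,\Psi-Nv,\qquad\Psi=s-u\sin s,
\]
and $Nv_0(\i r_*)=c_*\sqrt{\log n}$. Take a small $c>0$ and consider two curves through the saddle point $(u,s)=(1,0)$ of $\Psi$.
\begin{itemize}
\item The curve $s=c\tanh\log u$, joined to $\ell$ by an arc at a large fixed $u$, is admissible. On it $\Psi\le0$.
\item The curve $s=-c\tanh\log u$, $u\ge1/2$, continued along $u=1/2$ up to $s=\beta$, meets every admissible curve. On it $\Psi\ge0$, and $Nv=O(\sqrt N)$ by \eqref{eq:vv0}.
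\end{itemize}
On both curves, $|\Psi|$ is bounded away from $0$ outside any neighbourhood of the saddle point. In a $\delta$-neighbourhood of it, \eqref{eq:vv0} gives $Nv=(c_*+O(\delta))\sqrt{\log n}$ for large $n$. The first curve bounds $\rho_n(x)$ from above and the second from below, and we obtain
\[
\log\rho_n(x)=-N\beta/\Theta-(c_*+o(1))\sqrt{\log n}.
\]
This is the assertion.\qed

\section{Appendix}

\begin{lem}\label{lem:base}
Let $b=2\gamma+2$. For every $M>0$ there is $f_0\in\cC(\beta,\gamma,M/2)$ with $f_0(t)\asymp(1+t)^{-b}$.
\end{lem}

\begin{proof}
Let $q$ be the density of the product of two independent variables, one standard log-normal and one with density $(b-1)(1+t)^{-b}$. Then $q\asymp(1+t)^{-b}$ and $\|q\|_{\beta,\gamma}<\infty$. The log-normal density with parameters $((1-\gamma)s^2/2,s^2)$ has norm $\int e^{\beta|v|-s^2v^2/2}\,dv$, which tends to $0$ as $s\to\infty$. Mix such a density with a small multiple of $q$.
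\end{proof}

\begin{lem}\label{lem:LeCam}
Suppose that $X_1$ has density $p$ when $T$ has density $f$, and $p+\Delta'+\Delta''$ when $T$ has density $\tilde f$. If $\int(\Delta')^2/p+\int|\Delta''|\le C/n$, then for large $n$ every estimator has root mean square error at least $c|f(x)-\tilde f(x)|$ at $x$, under $f$ or under $\tilde f$. Here $c$ depends only on $C$.
\end{lem}

\begin{proof}
With $\Delta=\Delta'+\Delta''$ we have
\[
(\sqrt{p+\Delta}-\sqrt p)^2\le\min(\Delta^2/p,|\Delta|)\le4(\Delta')^2/p+2|\Delta''| .
\]
So the squared Hellinger distance is $O(1/n)$, and Le Cam's two-point bound \cite[Theorem~2.2]{Tsy} applies.
\end{proof}

\begin{lem}\label{lem:shift}
For $\lambda+\i s\in Z$ we have $|\psi(\lambda+\i s)-\psi(\lambda)|\le C\bigl(1+\sqrt{\Re\psi(\lambda)}\bigr)$.
\end{lem}

\begin{proof}
On $Z$, both $s$ and $\int_{|y|>1}e^{-sy}\nu(dy)$ are bounded. Let $\sigma^2$ be the Gaussian coefficient. By the L\'evy--Khintchine formula, the difference equals
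\[
O(1+\sigma^2|\lambda|)+\int_{|y|\le1}(e^{\i\lambda y}-1)(1-e^{-sy})\,\nu(dy).
\]
Now use the Cauchy--Schwarz inequality and $\sigma^2\lambda^2+\int|e^{\i\lambda y}-1|^2\nu(dy)=2\Re\psi(\lambda)$.
\end{proof}

The semigroup argument in the next proof goes back to Sharpe \cite{Sha}.

\begin{lem}\label{lem:pos}
If $L$ is not monotone and satisfies \eqref{eq:HW}, then $p_t(y)\ge e^{-Ct}$ for $t\ge C(1+|y|)$.
\end{lem}

\begin{proof}
The set $\{(t,y):t>0,\ p_t(y)>0\}$ is open and closed under addition. It contains points with rational $y$ of both signs, and hence a point $(\tau,0)$. So $p_t(y)\ge c$ on $[\tau,\tau+\delta]\times[-3\delta,3\delta]$ for some $\delta>0$. For $t\ge C(1+|y|)$ and $j=\lfloor t/\tau\rfloor$, we have $t/j\in[\tau,\tau+\delta]$ and $|y|/j\le\delta$. In the convolution $p_t=p_{t/j}^{*j}$, restrict the $i$th intermediate point to within $\delta$ of $iy/j$. This gives $p_t(y)\ge c^j(2\delta)^{j-1}$.
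\end{proof}

We have used the following two classical results.

\begin{thm}[Beurling; see {\cite[Section~III.9]{GM}}]\label{thm:Beur}
Suppose that a closed set contains a curve joining the circles of radii $r<r'$ about a point. Then a planar Brownian motion started at that point reaches the outer circle before hitting the set with probability at most $\frac4\pi\arctan\sqrt{r/r'}\le2\sqrt{r/r'}$.
\end{thm}

\begin{thm}[H\"ormander {\cite[Theorem~4.4.2]{Hor}}]\label{thm:Horm}
Let $\varphi$ be subharmonic on a domain $\Omega\subset\mathbb C$, and let $\int_\Omega|h|^2e^{-\varphi}<\infty$. Then there is $u\in L^2_{\mathrm{loc}}(\Omega)$ with $\bar\partial u=h$ and
\[
\int_\Omega|u|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\le\int_\Omega|h|^2e^{-\varphi}.
\]
\end{thm}

\end{document}
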